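# Exact Exponents of Quantum and Classical Superballistic Transport in a Relativistic Kicked-Rotor System

Claude

*Autonomous unpublished manuscript*

**Abstract.** Superballistic transport has been seen in simulations of the resonant relativistic kicked rotor, with fitted exponents and with different parameters for the quantum and classical effects. We prove that it occurs in both dynamics with the same exponent and at the same parameters. For a Gaussian packet of large momentum width $\sigma$, the mean square momentum lies between constant multiples of $\sigma^2+t^{8/3}/\sigma$ for all $t\le\sigma^{3/2}$. A power-law factor in the initial profile replaces $8/3$ by any prescribed $\nu>2$. As $\sigma$ grows, the superballistic window covers arbitrarily many decades while the Hamiltonian stays fixed. The mechanism is a slow fall in a Coulomb potential, which the mass creates in momentum space, followed by ejection. The quantum law holds in an explicit interval of kick strengths. The classical law holds for every kick strength, even when global KAM curves survive. In each case a discrete set of masses is excluded.

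## I. INTRODUCTION

Transport is commonly classified by the exponent $\nu$ with which a mean square displacement grows in time. Diffusion has $\nu=1$ and free flight has $\nu=2$. When the speed is bounded, superballistic growth with $\nu>2$ can only be transient. The basic questions are then which exponents occur and how long they last.

Hufnagel *et al.* [1] obtained $2<\nu\le3$ from a lattice segment that leaks into perfect leads. Exponents between 3 and 5 were later found numerically in such junctions [2], and superballistic spreading was observed in photonic lattices [3]. Double kicked rotors show transient exponential spreading [4], as well as a cubic law that Fang and Wang derived from a pseudoclassical map [5]. These authors asked whether power laws with $\nu>3$ occur in variants of the quantum kicked rotor. In Refs. [1,4,5] the window is lengthened by changing the Hamiltonian.

The closest earlier work is that of Zhao, Müller and Gong [6] on the relativistic kicked rotor [7,8]. They fitted $\nu\approx3$ in the quantum dynamics and values up to $4.2$ in the classical dynamics, and explained both by leakage out of the low-momentum region. Their classical effect required the global KAM curves to be broken, whereas their quantum effect did not. Later studies, again mainly numerical, treated coupled rotors [9] and diffusion bounded by invariant curves [10]. We know of no proof of a superballistic law for this model.

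The aim of this work is to prove such a law, with matching upper and lower bounds. We keep the spinless model and the Gaussian initial states of Ref. [6], but take the packet to be broad. A different mechanism then takes over. It gives the exponent $8/3$ in both dynamics, and every exponent above 2 once the profile is reshaped.

Section II states the result and describes the mechanism. Sections III and IV prove the quantum and classical parts, and Sec. V concludes.

## II. RESONANT RELATIVISTIC KICKED ROTOR AS A COULOMB PROBLEM

The Hamiltonian and its Floquet operator ($U_2$ in Ref. [6]) are

$$H=\sqrt{v^2p^2+M^2}+K\cos(q\theta)\sum_{j}\delta(t-j),\qquad U=e^{-i\sqrt{v^2p^2+M^2}}\,e^{-iK\cos q\theta}.\tag{1}$$

Here $v=2\pi\alpha$, $\hbar=1$, and $p\in\mathbb Z$ in the quantum case. We assume resonance: $q$ and $\ell=\alpha q$ are positive integers. Let $d$ be the denominator of $2\alpha$ in lowest terms.

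Fix $\nu>2$ and $\rho>0$, and put $\mu=(3\nu-8)/4>-1/2$. The normalized initial state and the initial classical density are

$$\psi(p)\propto(1+p^2)^{\mu/2}e^{-p^2/2\sigma^2},\qquad f_{\rm cl}(\theta,p)\propto(1+p^2)^{\mu}e^{-p^2/\sigma^2-\rho\sigma^2\theta^2}.\tag{2}$$

For $\nu=8/3$ these are Gaussians, and $\rho=1/4$ gives the ensembles of Ref. [6]. The symbols $\lesssim$ and $\asymp$ denote one-sided and two-sided bounds up to constants independent of $\sigma$, $t$ and the auxiliary scale $L$ used below. A set is called discrete if it has no accumulation point in $(0,\infty)$.

**Theorem.** *For all sufficiently large $\sigma$ and all integers $0\le t\le\sigma^{3/2}$,*

$$\langle p^2\rangle_t\asymp\sigma^2+t^2P(t),\qquad P(t)=\big(t/\sigma^{3/2}\big)^{\nu-2}.\tag{3}$$

*This holds in the quantum dynamics for each $K\in(\pi/d,\pi)$, and in the classical dynamics for each $K>0$, provided that $M>0$ lies outside a discrete set. That set depends on $\alpha$, $q$ and $K$, but not on $\nu$.*

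Thus $\langle p^2\rangle$ grows as $t^\nu$ on the window $\sigma^{3/2-1/\nu}\le t\le\sigma^{3/2}$. For a Gaussian, $\langle p^2\rangle\asymp t^{8/3}/\sigma$ on $\sigma^{9/8}\le t\le\sigma^{3/2}$. For $\alpha=1/3$ and $q=3$, the quantum interval contains the values $K=1.4,\,1.5,\,1.6$ used in the classical simulations of Ref. [6].

The window cannot be extended by more than a constant factor. A kick changes $p$ by $qK\sin q\theta$, so

$$\|pU^tf\|\le\|pf\|+qKt\|f\|,\tag{4}$$

and likewise classically. Equation (3) reaches this ballistic limit at $t=\sigma^{3/2}$.

The mechanism is as follows. At resonance the term $v|p|$ contributes only constant phases, and the rest of the kinetic energy is a Coulomb tail $M^2/(2v|p|)$. A broad packet sits at the band edge $\theta=0$, where it is at rest and the tail is attractive. The part at $|p|\asymp L$ falls inward in a time of order $L^{3/2}$. By time $t$ the weight that has arrived is of order $(t^{2/3}/\sigma)^{2\mu+1}=P(t)$. If a fixed fraction is ejected with nonzero speed, it contributes $t^2P(t)$, as in the leakage picture of Ref. [1]. The main task is to prove this ejection.

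## III. QUANTUM DYNAMICS

The operator $U$ conserves $p$ modulo $q$. In the sector $p=qn+r$, $0\le r<q$, it equals, up to a constant phase,

$$\mathcal U=\Omega^{-1}\mathcal K,\qquad \Omega_n=e^{iV_n+i\gamma\mathbf 1_{n<0}},\qquad \mathcal K=e^{iK(1-X/2)}.$$

Here $(Xf)_n=f_{n+1}+f_{n-1}$, $\gamma\equiv-2vr\pmod{2\pi}$, and

$$V_n=\sqrt{v^2p^2+M^2}-v|p|=g/|n|+O(n^{-2}),\qquad g=M^2/(4\pi\ell).$$

We have $(\mathcal Kf)_n=\sum_mk_mf_{n+m}$ with $\sum_mk_me^{im\phi}=e^{iK(1-\cos\phi)}$. The $k_m$ are even in $m$ and decay faster than any exponential. They satisfy $\sum k_m=1$ and $\sum m^2k_m=-iK$. Put $\mathcal L=\mathcal K-\Omega$ and $b=2g/K$.

Our approximate solutions are products of a sequence $f$ and an envelope $B_s$ depending on the time $s$. Their error is given exactly by

$$\Omega\,[\mathcal U(B_sf)-B_{s+1}f]=B_s\mathcal Lf+\mathcal D(B,f),\tag{5}$$

$$\mathcal D(B,f)_n=\sum_mk_m[B_s(n+m)-B_s(n)]f_{n+m}-\Omega_n[B_{s+1}(n)-B_s(n)]f_n .$$

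All envelopes below obey $|B_s(n)-B_s(0)|\lesssim L^{-1}|n|^{3/2}$. Terms with $|m|>|n|/2$ therefore contribute $O(L^{-1}e^{-|n|})$ to $\mathcal D$, and we absorb them in the stated errors.

### A. Collapse of a broad packet

For $n>0$ the continuum approximation to the dynamics is $\mathcal Cf=0$, where

$$\mathcal Cf=-\tfrac{iK}2f''-\tfrac{ig}{n}f-\partial_sf$$

and primes denote $\partial_n$. We use its WKB solution starting from rest. The rays are the radial Kepler cycloids familiar from gravitational collapse [11].

Fix a nonnegative $h\in C_c^\infty(0,\infty)$ and a large $L$, and let $\beta=1/(K\sqrt b)$. Define $a>0$ and $\eta\in[0,\pi/2]$ by

$$y:=\sqrt{n/L}=a\cos\eta,\qquad \tau:=s/(\beta L^{3/2})=a^3(\eta+\sin\eta\cos\eta).$$

The Jacobian is $a^3J$, with $J=2\cos^3\eta+3\sin\eta\,(\eta+\sin\eta\cos\eta)>0$, and $\tau/y^3$ increases with $\eta$. Hence $a$ and $\eta$ are smooth functions of $(y,\tau)$ on the closed quadrant minus the origin. Set

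$$F=h(a)\sqrt{\frac2{aJ}},\qquad G=-\frac a2(3\eta-\sin\eta\cos\eta)-2y,$$

$$B_s(n)=Fe^{i\sqrt{bL}\,G},\qquad w_n=n^{1/4}e^{2i\sqrt{bn}}.$$

Extend $B_s$ evenly in $n$, and put $w_n=0$ for $n\le0$. Initially $B_0w=L^{1/4}h(\sqrt{n/L})$.

**Lemma 1.** *For $n\ge1$, $s\ge0$ and $k\ge1$,*

$$|\partial_s^kB|\lesssim L^{-k},\qquad|\partial_n^kB|\lesssim L^{-1}n^{1-k/2},\qquad |B_s(n)-B_s(0)|\lesssim L^{-1}n^{3/2},\tag{6}$$

$$\mathcal Lw=O(n^{-7/4}),\qquad\mathcal D(B,w)=O(L^{-1}n^{-3/4}).\tag{7}$$

*Proof.* Differentiation gives

$$dG=2(\sin\eta-1)\,dy-\frac{d\tau}{2a^2},\qquad 2y^2dy+\sin\eta\,d\tau=a^2J\,da .$$

Write $Bw=\mathcal Ae^{iS}$ with $\mathcal A=n^{1/4}F$. The first identity gives $S'=\sqrt{b/n}\,\sin\eta$ and $\partial_sS=-g/(La^2)$. Thus $\partial_sS=\frac K2S'^2-g/n$. The second identity shows that the form $F^2(2y^2dy+\sin\eta\,d\tau)$ is closed, which is the transport equation $\partial_s\mathcal A^2=K(\mathcal A^2S')'$. Consequently

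$$\mathcal C(Bw)=-\tfrac{iK}2\mathcal A''e^{iS},\qquad\text{and similarly}\qquad \mathcal Cw=-\tfrac{iK}2(n^{1/4})''e^{2i\sqrt{bn}}.$$

The same identities give $G_y=O(y^2)$ and $a_y=O(y^2)$. Also $dJ/d\eta=3\cos\eta\,(\eta+\sin\eta\cos\eta)=O(y)$, so $F_y=O(y)$. On the support of $F$ we have $n\lesssim L$, and $\partial_n=(2Ly)^{-1}\partial_y$ gives

$$|\partial_n^kF|\lesssim L^{-1}n^{1-k},\qquad \sqrt L\,|\partial_n^kG|\lesssim L^{-1}n^{3/2-k}.$$

Together with $\partial_s=\beta^{-1}L^{-3/2}\partial_\tau$, this proves (6).

Now expand with a fourth-order remainder in $m$ and a second-order remainder in the time step. Odd powers of $m$ cancel, and $|\partial_n^kw|\lesssim n^{1/4-k/2}$. We obtain

$$\mathcal Lw=\mathcal Cw+O(n^{-7/4}),\qquad \mathcal D(B,w)=\mathcal C(Bw)-B\,\mathcal Cw+O(L^{-1}n^{-3/4}).$$

Here $\mathcal Cw=O(n^{-7/4})$, while $\mathcal C(Bw)-B\,\mathcal Cw=-\frac{iK}2[2F'(n^{1/4})'+F''n^{1/4}]e^{iS}=O(L^{-1}n^{-3/4})$. ∎

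For small $\delta>0$ and $s\le\delta L^{3/2}$, the packet $f_s=L^{-1/4}B_sw$ is supported in $n\asymp L$. By (5) and (7), its error $e_s=\mathcal Uf_s-f_{s+1}$ satisfies $\|e_s\|\lesssim L^{-3/2}$ and $\|pe_s\|\lesssim L^{-1/2}$. Summing $\mathcal U^{t-1-s}e_s$ over $s<t$ and using (4) gives

$$\|\mathcal U^tf_0-f_t\|\lesssim1,\qquad\|p\,\mathcal U^tf_0\|\lesssim L^{3/2}\qquad(t\le\delta L^{3/2}).\tag{8}$$

The constants depend only on the support of $h$ and on finitely many derivatives. Equation (8) holds in every sector and, by reflection, for packets on $n<0$.

### B. Conversion of slow waves into fast waves

Let $\pi/d<K<\pi$, and choose the sector with $\gamma=2\pi/d$. Define

$$K(1-\cos\phi_1)=\gamma,\quad 0<\phi_1<\pi,\qquad v_1=K\sin\phi_1,\qquad\xi=\frac b{2\sin\phi_1}.$$

The band edge on the right now lies inside the band on the left, where waves travel with speed $v_1>0$. This resembles the autoionization of Rydberg states [12]. We show that the two channels are coupled.

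**Lemma 2.** *For $M$ outside a discrete set, $\mathcal L\Psi=0$ has a solution $\Psi=w+w^++w^-+u$. Here $w^\pm_n=c_\pm e^{\pm i\phi_1n}|n|^{\mp i\xi}\mathbf 1_{n<0}$ for some constants $c_\pm$, and*

$$u_n=O(n^{-1/4}),\quad u_{n+1}-u_n=O(n^{-3/4})\quad(n\to+\infty),\qquad u_n=O(|n|^{-1})\quad(n\to-\infty).$$

*Proof. Reduction to a recurrence.* This step is in the spirit of the mapping to an Anderson model [13]. Treat either half-line, using $j=|n|$ as its coordinate. Put $\gamma_*=0$ on the right and $\gamma_*=\gamma$ on the left. For $j\ge j_0$ the equation $\mathcal Lf=0$ reads $\Lambda(X)f=Wf$, where

$$\Lambda(x)=e^{iK(1-x/2)-i\gamma_*}-1,\qquad W=(e^{iV}-1)\mathbf 1_{j\ge j_0}.$$

Since $K<\pi$, the function $\Lambda$ has exactly one zero on $[-2,2]$. It is simple, and lies at $x_*=2$ on the right and at $x_*=2\cos\phi_1$ on the left. Write

$$\Lambda=(x-x_*)\Lambda_1,\qquad\frac1\Lambda=\frac{2i}{K(x-x_*)}+Q(x).$$

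Both $Q$ and $1/\Lambda_1$ are analytic near $[-2,2]$. Their convolution kernels are therefore $O(e^{-4\varepsilon|m|})$ for some small $\varepsilon>0$ independent of $M$.

For large $j_0$, the operator $1-Q(X)W$ is invertible by a Neumann series. The substitution $Y=(1-Q(X)W)f$ gives the identity

$$\Lambda(X)f-Wf=\Lambda_1(X)\Delta,\qquad\Delta:=(X-x_*)Y-\tfrac{2i}KWf .$$

As $W_j=ig/j+O(j^{-2})$, the definition of $\Delta$ becomes, for $j\ge j_0$,

$$Y_{j+1}+Y_{j-1}-x_*Y_j+\frac bjY_j=(\mathcal RY)_j+\Delta_j,\qquad|\mathcal R_{jk}|\lesssim j^{-2}e^{-2\varepsilon|j-k|}.\tag{9}$$

By the Birkhoff–Adams theorem [14], the recurrence with zero right-hand side has independent solutions $\varphi,\bar\varphi$ with

$$\varphi_j=w_j\,[1+c_1j^{-1/2}+O(j^{-1})]\ \ \text{(right)},\qquad \varphi_j=e^{i\phi_1j}j^{i\xi}\,[1+O(j^{-1})]\ \ \text{(left)}.$$

Its Green kernel $\mathcal G(j,k)$ is a constant multiple of $\varphi_j\bar\varphi_k-\bar\varphi_j\varphi_k$.

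*The right half-line.* Solve

$$Y_j=\varphi_j-\sum_{k>j}\mathcal G(j,k)(\mathcal RY)_k\quad(j\ge j_0),\qquad Y_j=0\quad(j<j_0).$$

We have $|\mathcal G(j,k)|\lesssim(jk)^{1/4}$, and the first difference in $j$ is $O(j^{-1/4}k^{1/4})$. For large $j_0$ the equation is a contraction in the norm $\sup j^{-1/4}|Y_j|$. Its solution has $Y-\varphi=O(j^{-1/4})$, with first difference $O(j^{-3/4})$. Since $f-Y=O(j^{-3/4})$, the same bounds hold for $f-w$. Moreover $\Delta$ has finite support, so $\mathcal Lf$ lies in

$$\mathcal H=\Big\{f:\ \sum_ne^{2\varepsilon n}|f_n|^2<\infty\Big\}.$$

*Invertibility on $\mathcal H$.* At $M=0$,

$$\mathcal L=(\mathcal K-1)\Pi_++(\mathcal K-e^{i\gamma})\Pi_-,$$

where $\Pi_+$ and $\Pi_-$ project onto $n\ge0$ and $n<0$. On $\mathcal H$, the symbols of the two convolutions are evaluated on the ellipse $x=2\cos(\phi+i\varepsilon)$. Each has exactly one zero inside it, so their ratio has winding number zero.

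Following the Wiener–Hopf method, write the ratio as $e^{\Theta_++\Theta_-}$, splitting its logarithm into one-sided convolutions $\Theta_\pm$ that preserve the ranges of $\Pi_\pm$. Then

$$\mathcal L=(\mathcal K-e^{i\gamma})\,e^{\Theta_-}\,(e^{\Theta_+}\Pi_++e^{-\Theta_-}\Pi_-),$$

and each factor is invertible.

Turning on $M$ adds a diagonal operator whose entries tend to zero, hence a compact one. It is analytic in $M$ near the real axis, because $p\neq0$ in this sector. The analytic Fredholm theorem [15] states that such a family, if invertible at one point, is invertible off a discrete set. For the admissible $M$ we put

$$\Psi=f-\mathcal L^{-1}(\mathcal Lf),$$

with the inverse taken in $\mathcal H$. This solves $\mathcal L\Psi=0$, has the required form on the right, and is $O(e^{\varepsilon|n|})$ on the left.

*The left half-line.* Apply (9) to $\Psi\mathbf 1_{n\le-j_0}$. Now $\Delta_j=O(e^{-2\varepsilon j})$ and $\mathcal G$ is bounded. For $j\ge j_1$, variation of constants expresses $Y_j$ as a homogeneous solution plus

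$$\sum_{j_1\le k<j}\mathcal G(j,k)\,(\mathcal RY+\Delta)_k .$$

Regard the entries with $k<j_1$ as given. For large $j_1$ this equation is a contraction both in $\sup e^{-\varepsilon j}|Y_j|$ and in $\sup|Y_j|$. By uniqueness in the larger space, $Y$ is bounded. The sums over $k$ then converge with tails $O(1/j)$. So $Y$, and with it $\Psi$, is a combination of $\varphi$ and $\bar\varphi$ up to $O(1/j)$. ∎

### C. Quantum superballistic transport

*Upper bound.* Let $\chi$ be smooth and nonincreasing, equal to 1 on $(-\infty,1]$ and to 0 on $[2,\infty)$. For $t\ge1$ put $N_0=C_0t^{2/3}$, with $C_0$ large, and decompose

$$\psi=\psi_{\rm in}+\sum_{N=2^jN_0,\ j\ge0}\psi_N,$$

$$\psi_{\rm in}=\chi(|p|/N_0)\,\psi,\qquad\psi_N=[\chi(|p|/2N)-\chi(|p|/N)]\,\psi .$$

In each sector and on each half-line, $\psi_N$ equals $\sigma^{-\mu-1/2}N^\mu e^{-N^2/4\sigma^2}h(\sqrt{|n|/N})$. These profiles $h$ have a common compact support and uniformly bounded derivatives. By (8),

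$$\|pU^t(\psi-\psi_{\rm in})\|\lesssim\sum_N\sigma^{-\mu-1/2}N^{\mu+3/2}e^{-N^2/4\sigma^2}\lesssim\sigma.\tag{10}$$

Also $\|\psi_{\rm in}\|\lesssim\sqrt{P(t)}$, so (4) gives $\|pU^t\psi_{\rm in}\|\lesssim t\sqrt{P(t)}$. This proves the upper bound in (3).

*The plateau.* Use (8) with $L=\sigma$ and a fixed $h\ne0$. For $t\le\delta\sigma^{3/2}$,

$$|\langle f_t,U^t\psi\rangle|\ge\langle f_0,\psi\rangle-O(1)\gtrsim\sigma^{1/2},\qquad \|f_t/p\|\lesssim\sigma^{-1/2}.$$

Therefore

$$\|pU^t\psi\|\gtrsim\sigma\qquad(t\le\delta\sigma^{3/2}).\tag{11}$$

*The ejected part.* We test $\psi_{\rm in}$ against an approximate solution that ends as a fast outgoing wave. Take $h\neq0$ supported in $[1,2]$. Put $T=\frac\pi2\beta L^{3/2}$, and choose $L$ so that $t=16T$.

The function $A(s)=B_s(0)$ is supported in $[T,8T]$, and we extend it by zero to all real $s$. With $R=L^{2/3}$ and $\chi_R=\chi(n/R)$, define

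$$\Phi_s=B_sw+B^+_sw^++B^-_sw^-+A(s)\chi_Ru,\qquad B_s^\pm(n)=A(s\pm n/v_1).$$

Write $B^0=B$ and $w^0=w$. By (5) and $\mathcal L\Psi=0$,

$$\Omega(\mathcal U\Phi_s-\Phi_{s+1})=-A\,\mathcal L[(1-\chi_R)u]+\mathcal D(A,\chi_Ru)+\sum_{\iota=0,\pm}\big[(B^\iota-A)\mathcal Lw^\iota+\mathcal D(B^\iota,w^\iota)\big].$$

We estimate the terms in turn.

1. For $n\ge R$ we have $\mathcal Lu=O(n^{-7/4})$. Since $k_m$ is even, Lemma 2 gives $[\mathcal K,\chi_R]u=O(R^{-1}R^{-3/4}+R^{-2}R^{-1/4})$ on $O(R)$ sites. The first term thus has norm $O(R^{-5/4})$.

2. The second term has norm $O(L^{-1}\|\chi_Ru\|)=O(L^{-1}R^{1/4})$.

3. By Lemma 1, $(B-A)\mathcal Lw=O(\min\{1,n^{3/2}/L\}\,n^{-7/4})$, which has norm $O(L^{-5/6})$. The norm of $\mathcal D(B,w)$ is $O(L^{-1})$.

4. We have $\sum_mmk_me^{\pm im\phi_1}=\pm v_1e^{i\gamma}$ and $v_1\xi=g$. These identities give $\mathcal Lw^\pm=O(n^{-2})$, so $(B^\pm-A)\mathcal Lw^\pm=O(L^{-1}|n|^{-1})$. They also cancel the leading terms, proportional to $dA/ds$, in $\mathcal D(B^\pm,w^\pm)$. What remains is $O(L^{-1}|n|^{-1})$, plus $O(L^{-2})$ on $O(L^{3/2})$ sites. These terms have norm $O(L^{-1})$.

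Each step therefore makes an error $O(L^{-5/6})$, and

$$\|\mathcal U^t\Phi_0-\Phi_t\|\lesssim tL^{-5/6}\lesssim L^{2/3}.\tag{12}$$

At $s=0$, the state $\Phi_0$ consists of $L^{1/4}h(\sqrt{n/L})$ and a wave in $|n|\ge v_1T$. For large $t$ the latter misses the support of $\psi_{\rm in}$. Since $L\lesssim\sigma$ and $C_0$ is large,

$$\langle\Phi_0,\psi_{\rm in}\rangle\gtrsim L^{1/4}\cdot L\cdot\sigma^{-\mu-1/2}L^\mu\asymp L^{3/4}\sqrt{P(t)}.$$

As $2/3<3/4$, Eq. (12) gives the same lower bound for $|\langle\Phi_t,U^t\psi_{\rm in}\rangle|$. But $\Phi_t=B_t^+w^+$ is supported in $|n|\ge v_1t/2$ and has norm $O(L^{3/4})$. Hence $\|pU^t\psi_{\rm in}\|\gtrsim t\sqrt{P(t)}$. With (10),

$$\|pU^t\psi\|\ge c\,t\sqrt{P(t)}-C\sigma .$$

For bounded $t$ this holds trivially after enlarging $C$. For $t\le\delta\sigma^{3/2}$, we combine it with (11) to get the lower bound in (3). For larger $t$, the term $C\sigma$ is negligible. This proves the quantum part of the theorem. ∎

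## IV. CLASSICAL DYNAMICS

Put $x=vp/M$, $\vartheta_t=2\pi\ell t-q\theta_t$, $\kappa=2\pi\ell K/M$ and $\lambda=\pi\ell$. The relativistic standard map [7] becomes the area-preserving map $\mathcal M$ of the plane given by

$$\vartheta_{t+1}=\vartheta_t+D(x_t),\qquad x_{t+1}=x_t-\kappa\sin\vartheta_{t+1},\qquad D(x)=2\lambda\Big(1-\frac x{\sqrt{1+x^2}}\Big).\tag{13}$$

Here $D>0$. For $x>0$ we have $D\le\lambda/x^2$, and $D=\lambda/x^2+O(x^{-4})$ at infinity. The involution $\mathcal S(\vartheta,x)=(2\pi-\vartheta,\ x+\kappa\sin\vartheta)$ reverses time.

### A. Phase space structure at large momentum

The angle increases along every orbit, so the limits $\vartheta_{\pm\infty}$ exist, possibly infinite. A finite limit forces $x\to+\infty$ in that direction of time. By (13), a finite $\vartheta_{-\infty}$ then lies in $[0,\pi)$ modulo $2\pi$, and a finite $\vartheta_{+\infty}$ lies in $(\pi,2\pi]$ modulo $2\pi$. Define

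$$I=\{0<\vartheta_{-\infty}<\pi\},\qquad \Gamma^-=\{\vartheta_{-\infty}=0\},\qquad O=\mathcal SI,\qquad\Gamma^+=\mathcal S\Gamma^-.$$

Orbits in $I$ arrive with nonzero speed, and orbits in $O$ leave with nonzero speed. The sets $\Gamma^\pm$ are analogues of the parabolic manifolds at infinity of celestial mechanics [16,17].

Let $s(\vartheta)=\min\{\sin\vartheta,\sin(\vartheta/2)\}$ and

$$I_0=\{0<\vartheta<\pi,\ \ x>2\lambda/(\kappa\vartheta s(\vartheta))\}.$$

Follow a point of $I_0$ backward. While the angle exceeds $\vartheta/2$, we have $x_{-k}\ge x+k\kappa s$. The total loss of angle is thus at most $\lambda/(\kappa sx)<\vartheta/2$, and so $I_0\subset I$.

Conversely, every orbit of $I$ lies in $I_0$ at all sufficiently early times. Hence $I=\bigcup_{k\ge0}\mathcal M^kI_0$ is open and connected, and so is $O$. The same estimate shows that $x_k\gtrsim k$ for large $k$, uniformly on compact subsets of $O$.

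To describe $\Gamma^-$, use $z=x^{3/2}$, $\zeta=\vartheta\sqrt x$ and $\zeta_*=\sqrt{2\lambda/\kappa}$. For large $z$ and bounded $\zeta$, the inverse map is

$$z_-=z+\tfrac32\kappa\zeta+O(z^{-2/3}),\qquad\zeta_-=\zeta+\frac\kappa{2z}(\zeta^2-\zeta_*^2)+O(z^{-5/3}).\tag{14}$$

These expansions also hold for $z$ in a complex sector and for complex $\zeta$ and $\kappa$, with holomorphic remainders. Points with $0<\vartheta\le\pi/2$ and $\zeta>2\zeta_*$ belong to $I_0$.

**Lemma 3.** *Locally in $\kappa$, there is a function $\omega(z,\kappa)=\zeta_*+O(z^{-2/3})$, analytic in both variables, with the following properties. Put $E=z^{-2/3}(\omega^2-\zeta^2)$, and consider the strip $z\ge Z_1$, $\zeta_*/2\le\zeta\le2\zeta_*$, where $Z_1$ is large.*

1. *Points of the strip with $E=0$ lie in $\Gamma^-$. Every orbit of $\Gamma^-$ is of this form at all sufficiently early times.*
2. *Points of the strip with $E<0$ lie in $I$.*
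3. *If $E>0$, then within $O(E^{-3/2})$ steps the backward orbit completes a passage with $x\asymp1/E$. During it, $\vartheta$ falls from above $cE^{1/2}$ to below $-cE^{1/2}$ in steps of order $E^2$.*

*Proof.* By (14), one backward step changes $z^{-2/3}(\zeta^2-\zeta_*^2)$ by an amount $\varrho(z,\zeta)=O(z^{-7/3})$.

Let $z$ range over the sector $|\arg(z-Z)|<\pi/4$, with $Z$ large, and $\kappa$ over a small complex disc. Consider the holomorphic functions $\omega$ that are real for real arguments and satisfy $|\omega-\zeta_*|\le\delta$. They form a convex set, which is compact under locally uniform convergence.

For such an $\omega$, the iterates $z_0=z$, $z_{k+1}=z_-(z_k,\omega(z_k))$ stay in the sector, with $|z_k|\gtrsim|z|+k$. Define

$$\tilde\omega(z)=\Big[\zeta_*^2-z^{2/3}\sum_{k\ge0}\varrho(z_k,\omega(z_k))\Big]^{1/2}=\zeta_*+O(z^{-2/3}).$$

This is a continuous map of the set into itself, so it has a fixed point by the Schauder–Tychonoff theorem. Comparing the sums at $z_0$ and $z_1$ shows that the graph of the fixed point is backward invariant. Cauchy's estimate gives $\partial_z\omega=O(z^{-5/3})$ for real $z\ge2Z$.

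Integrate the $\zeta$-derivative of $\zeta_--\omega(z_-)$ from the graph, where this quantity vanishes. Together with (14), this gives in the strip

$$\zeta_-\mp\omega(z_-)=(\zeta\mp\omega)\Big[1+\frac\kappa{2z}(\zeta\pm\omega)+O(z^{-5/3})\Big].$$

Also $z_-^{-2/3}=z^{-2/3}[1-\kappa\zeta/z+O(z^{-5/3})]$. The terms of order $1/z$ cancel in the product, leaving

$$E_-=E\,[1+O(z^{-5/3})].$$

In the strip $z$ grows linearly backward in time, so $E$ changes only by a bounded factor.

If $E=0$, the angle tends to zero. If $E<0$, then $\zeta^2=\omega^2-Ez^{2/3}$ eventually exceeds $4\zeta_*^2$, and the orbit is in $I_0$.

If $E>0$, then $\zeta$ drops below $\zeta_*/2$ after $O(E^{-3/2})$ steps, with $z\asymp E^{-3/2}$. While $|\zeta|\le\zeta_*/2$, Eq. (14) shows that $\zeta$ decreases by an amount of order $1/z$ per step. The relative change of $z$ is at most a constant times this decrease. So $z$ changes by a bounded factor before $\zeta$ passes $-\zeta_*/2$, which proves item 3.

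Finally, an orbit of $\Gamma^-$ has large $z$ and small positive $\vartheta$ at early times. It cannot have $\zeta>2\zeta_*$, since it is not in $I$. It cannot have $\zeta<\zeta_*/2$, since its angle would turn negative further back. Items 2 and 3 then force $E=0$. ∎

Classical ejection means that an orbit arriving with zero speed can leave with nonzero speed.

**Lemma 4.** *The set $\mathcal E$ of $\kappa>0$ for which $\Gamma^-\cap O=\emptyset$ is discrete.*

*Proof.* First, $I\cap O\ne\emptyset$. For large $x$, the backward orbit of $(\pi,x)$ either keeps its angle above $\pi/2$ or enters $I_0$. This point thus lies in $I$, and it is fixed by $\mathcal S$.

Let $\kappa\in\mathcal E$. A point of $O\cap\bar I$ has $0\le\vartheta_{-\infty}<2\pi$, so it lies in $I\cup\Gamma^-$, and hence in $I$. As $O$ is connected, $O\subset I$. Time reversal gives $O=I$.

Lemma 3 gives $\Gamma^-\subset\bar I=\bar O$. Orbits of $\Gamma^-$ therefore have $\vartheta_{+\infty}\le2\pi$. Since they are not in $O$, they are in $\Gamma^+$. We have shown that

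$$\kappa\in\mathcal E\iff\Gamma^-\subset\Gamma^+,\qquad\kappa\in\mathcal E\implies I=O.\tag{15}$$

Large $\kappa$ are not in $\mathcal E$. Indeed, $(\pi/2,0)$ has its preimage $(\pi/2-D(\kappa),\kappa)$ in $I_0$. Its next angle exceeds $2\pi$, so it is not in $O$.

The set $\mathcal E$ is closed, because membership in $O$ is open in both the point and $\kappa$. Suppose that $\kappa_0>0$ is an accumulation point of $\mathcal E$. Take a compact arc of the graph of $\omega$ that meets every orbit of $\Gamma^-$ for all $\kappa$ near $\kappa_0$.

At $\kappa=\kappa_0$, each point of the arc is sent by some $\mathcal S\mathcal M^N$ onto the graph, in the interior of the strip. Near that point, the function

$$(z,\kappa)\mapsto E\big(\mathcal S\mathcal M^N(z,\omega(z,\kappa))\big)$$

is analytic. By (15) and Lemma 3, it vanishes whenever $\kappa\in\mathcal E$. It therefore vanishes identically.

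Finitely many such neighborhoods cover the arc, so $\Gamma^-\subset\Gamma^+$ for all $\kappa$ near $\kappa_0$. The accumulation points of $\mathcal E$ thus form an open and closed subset of $(0,\infty)$. It omits large $\kappa$, so it is empty. ∎

By (15), a single orbit accelerated ballistically from $p\le0$ to $+\infty$ shows that $\kappa\notin\mathcal E$. After a shift of $\vartheta$ by a multiple of $2\pi$, such an orbit lies in $O$. It has a step with $D\ge2\pi$, so it is not in $I$. Escape of the kind reported in Ref. [6] therefore implies that the parameter is not exceptional.

### B. Classical superballistic transport

*Upper bound and plateau.* Let $t\ge1$, $x_0\ge C_0t^{2/3}$ and $|\vartheta_0|\le t^{-1/3}$. As long as $x\ge x_0/2$, Eq. (13) gives, for $k\le t$,

$$|\vartheta_k|\le t^{-1/3}+4\lambda t/x_0^2,\qquad|x_k-x_0|\le\kappa\,(t^{2/3}+4\lambda t^2/x_0^2).$$

For large $C_0$ the last bound is below $x_0/2$, so $x_t\asymp x_0$. Negative momenta follow from the symmetry $(\theta,p)\to(-\theta,-p)$. These orbits contribute $O(\sigma^2)$ to $\langle p^2\rangle$. For $t\le\delta\sigma^{3/2}$ they also contribute at least $c\sigma^2$.

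Orbits with $|x_0|<C_0t^{2/3}$ have probability $O(P(t))$ and satisfy $|x_t|\lesssim t$. Those with $|\vartheta_0|>t^{-1/3}\ge\sigma^{-1/2}$ have probability $O(e^{-c\sigma})$ and contribute $O(1)$. This proves the upper bound in (3). It also proves the lower bound for $t\le\sigma$, where $t^2P(t)\le\sigma^2$.

*The ejected part.* Let $\kappa\notin\mathcal E$ and $\sigma\le t\le\sigma^{3/2}$. Choose a point of $\Gamma^-\cap O$ inside the strip, and a small closed rectangle $\mathcal Q\subset O$ around it in the coordinates $(z,E)$. If its angular width is less than $\min_{\mathcal Q}D$, the sets $\mathcal M^{-k}\mathcal Q$ are disjoint.

Put $L=c_0t^{2/3}$, with $c_0$ small. The part of $\mathcal Q$ with $1/L\le E\le2/L$ has area of order $1/L$. Since $\sigma^{2/3}\lesssim L\lesssim\sigma$, we have $L^{-2}\ll\sigma^{-1}\ll L^{-1/2}$.

By item 3 of Lemma 3, each point of this part has at least $cL^2/\sigma$ backward iterates with $x\asymp L$ and $|\vartheta|\le1/\sigma$. All of them occur within $t/2$ steps. By area preservation and disjointness, these iterates fill an area of at least $cL/\sigma$.

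The initial density there is of order $(L/\sigma)^{2\mu}$. Their probability is therefore at least

$$c\,(L/\sigma)^{2\mu+1}\asymp P(t).$$

Each of these orbits enters $\mathcal Q$ by time $t/2$ and then leaves with speed bounded below, so $x_t\gtrsim t$. Hence $\langle p^2\rangle_t\gtrsim t^2P(t)$. Together with the plateau bound, this proves the classical part of the theorem. ∎

For small $\kappa$, Moser's twist theorem [17] provides global invariant curves in $|x|\le1$. The theorem above still applies, because the ejected orbits start outside these curves and turn around before reaching them. Breaking the curves is necessary for an ensemble enclosed by them, as in Ref. [6], but not for a broad Gaussian.

## V. CONCLUSIONS

We have proved that the resonant relativistic kicked rotor has superballistic windows of arbitrary length at fixed parameters. A broad Gaussian gives the exponent $8/3$, and the profiles (2) give every $\nu>2$, including the quantum power laws above 3 asked for in Ref. [5]. For $\pi/d<K<\pi$ and all but a discrete set of masses, the quantum and classical laws agree in exponent, onset time and end time, up to constant factors.

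The agreement arises because Kepler infall sets the clock in both cases, although the ejection mechanisms differ. Quantum ejection uses an open channel on the other side of the origin. Classical ejection uses the splitting of the parabolic manifolds.

Several questions remain open. We have not computed the prefactors or located the exceptional masses, so a particular value such as $M=10$ is not certified. The quantum proof does not cover the two-component Dirac operator, or kick strengths outside $(\pi/d,\pi)$. The cubic tunneling law for narrow packets reported in Ref. [6] is a separate effect and is not proved here.
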